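\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\operatorname{MMS}}
\newcommand{\lex}{<_{\mathrm{lex}}}

\title{\bf A Short Exchange Proof of Exact MMS \\ Beyond Weakly Lexicographic Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share (MMS) allocations of $m$ indivisible goods among $n$ agents with additive valuations. Suppose that each agent's lower values lie, up to scaling, in $\{0,1,d,d+1\}$, $\{0,1,2,2e\}$, or $\{0,1,2,3,4\}$, and that each of her remaining goods is worth at least as much as all strictly less valuable goods combined. Teh (2026) proved that an exact MMS allocation then exists and can be found in $O(nm\log^2(2+m))$ time. His proof describes the feasible targets of each family by a system of inequalities and checks that every inequality survives an allocation step. We give a short proof of the whole theorem, for the same algorithm, that needs no such description. It starts from an arbitrary MMS partition, gathers the relevant goods into two of its parts, and merges what is left of those parts. The MMS values are computed by using the algorithm itself as a feasibility test.
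\end{abstract}

\section{Introduction}

A basic question in fair division is how much an agent may claim when goods cannot be split. The \emph{maximin share} (MMS) of \citet{budish2011} answers it by a thought experiment: the agent divides the goods into one bundle per agent and keeps the worst. Under additive valuations it may be impossible to give all agents this much at once \citep{kurokawa2018}. It is therefore useful to know on which valuation domains the exact guarantee holds, and why.

Positive answers have been known for valuations with very few values \citep{amanatidis2017,feige2022} and for weakly lexicographic valuations \citep{ebadian2022}. Recently, \citet{teh2026} combined these two kinds of structure. In his domain, an agent's less valuable goods take values in a scaled copy of one of the sets
\begin{equation}\label{eq:families}
 \{0,1,d,d+1\},\qquad \{0,1,2,2e\},\qquad \{0,1,2,3,4\}
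 \qquad (d,e\ge2\text{ integers}),
\end{equation}
and any number of lexicographic classes may lie above them.

The algorithm behind this result is simple, but its analysis is long. For each family in \eqref{eq:families}, it derives necessary and sufficient inequalities for a partition to reach a given target. It then checks these inequalities one at a time under two kinds of removal, with cases for residues, rounding errors, and small targets. Can one see directly why the algorithm works?

\subsection{Our Results}

We give a short, self-contained proof of the main theorem of \citet{teh2026}, restated as Theorem~\ref{thm:main}. It covers the full domain, the same algorithm, arbitrary targets up to the MMS, arbitrary choices of recipient, and the same time and space bounds. The theorem and the algorithm are his, and our contribution is the proof.

We never determine which targets are feasible. Instead, we take any partition that reaches a target $t$ and use one observation. If a bundle worth at most $t$ lies inside two parts of the partition, then the rest of those two parts is worth at least $t$, so removing the bundle costs only one part. The bundles that matter consist of every $k$-th good in order of value, where $k$ is the number of agents, or are slight variants of these. By the pigeonhole principle, all their goods of any one value can be found in a single part. Bundles with two distinct values therefore lie in two parts immediately, and one repeated exchange deals with the values $2,3,4$.

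The three families are treated together in Lemma~\ref{lem:lower}. Its cases depend only on the largest value $h$ and the smallest value $w$ in the bundle: $w=1$, or $h=w+1$, or $w=2$ and $h$ is even. This lemma and the exchange in Lemma~\ref{lem:gather} replace Appendices~A and~B of \citet{teh2026}, which make up most of his proof. We also dispense with his explicit MMS formulas, which rest on the same inequalities.

\subsection{Related Work}

See \citet{amanatidis2023} for a survey of fair division of indivisible goods. Exact MMS allocations are known for values in $\{0,1,2\}$ \citep{amanatidis2017}, for a common pair of values \citep{feige2022}, and for weakly lexicographic valuations and personalized pairs with integer ratios \citep{ebadian2022}. \citet{zhang2026} handles arbitrary personalized pairs by a rounding method; that domain and the present one are incomparable.

The closest work is \citet{teh2026}, and we keep its outer plan. Two removal properties are proved for the lower values and carried through the higher classes, where a spare higher good replaces a lost bundle. Our second property is a variant of his that makes this step shorter. The coordinatewise search in Section~\ref{sec:runtime} is also his, with a precursor in \citet{huangzhou2025}. So is Lemma~\ref{lem:recursion}, which extends a computation of \citet{aziz2023} and \citet{hosseini2024}. We prove everything that we use.

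Our elementary tools also have a history. Ordered instances come from \citet{bouveret2016}; see also \citet{barman2020}. Spaced bundles, and the idea of locating them within an MMS partition, come from \citet{ebadian2022}. Pigeonhole arguments of this kind are standard in MMS approximation \citep{gargtaki2021}. Reductions by domination are developed by \citet{hummel2023}. Merging two damaged parts is the argument behind the familiar rule for removing two goods of small total value, which is also recorded there. Finally, binary search over targets with a packing procedure as the test is the scheme of MULTIFIT \citep{coffman1978}.

\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and a set $G$ of $m$ goods. Agent $i$ has a nonnegative additive valuation $v_i$. For a set $U$ of goods, $\MMS_k(v,U)$ is the largest $t$ such that $U$ can be divided into $k$ possibly empty parts, each worth at least $t$ under $v$. The maximin share of agent $i$ is $\mu_i=\MMS_n(v_i,G)$. An allocation is a partition of $G$ among the agents, and it is an \emph{exact MMS allocation} if each agent $i$ gets value at least $\mu_i$. Running times count arithmetic operations and comparisons.

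\paragraph{The valuation domain.}
The following is the domain of \citet{teh2026}.

\begin{definition}\label{def:domain}
A valuation is a \emph{lexicographic extension} if the goods can be split into \emph{lower} and \emph{higher} goods as follows. The values of the lower goods lie in a positive multiple of one of the sets in \eqref{eq:families}. Each higher good has positive value, is worth more than each lower good, and is worth at least the total value of all goods of strictly smaller value.
\end{definition}

Higher goods of equal value form a \emph{higher class}. The split, the scale, and the set in \eqref{eq:families} may differ between agents. The domain is closed under deleting goods.

\paragraph{Ordered instances.}
Replace the goods by $m$ ranks, where rank $r$ is worth to each agent her $r$-th largest value. This changes neither the shares nor membership in the domain. Given an allocation of the ranks, let the owners of ranks $1,2,\dots,m$ pick, in this order, a favorite unpicked original good. The $r$-th pick is worth at least as much to its owner as rank $r$, so nobody loses value. Hence we may assume that all agents order the goods in the same way. We list the unallocated goods $U$ in this order as $u_1,u_2,\dots$, and from now on the \emph{rank} of $u_r$ is $r$.

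\section{The Algorithm}\label{sec:algorithm}

The algorithm of \citet{teh2026} takes targets $t_i$ and serves one agent per round. A bundle is \emph{acceptable} if $v_i$ values it at $t_i$ or more for some remaining agent $i$. In a round with $k$ agents, the \emph{spaced bundle} of size $p$ is
\[
 S_p=\{u_1,u_{k+1},\dots,u_{(p-1)k+1}\},
\]
and $S_0$ is empty. Let $\mathcal F_{k,p}$ consist of the $p$-subsets of $U$ whose ranks $r_1<\dots<r_p$ satisfy $r_j\ge(j-1)k+1$ for all $j$.

\begin{algorithm}[ht]
\caption{Rightmost acceptable bundles \citep{teh2026}}\label{alg:main}
\begin{algorithmic}[1]
\State Pass to the ordered instance, and dismiss the agents with $t_i=0$.
\While{the number $k$ of remaining agents is at least two}
 \State Let $p$ be minimal such that $S_p$ is acceptable.
 \State Let $B$ be the acceptable set in $\mathcal F_{k,p}$ with lexicographically largest $(r_1,\dots,r_p)$.
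 \State Assign $B$ to an arbitrary remaining agent who accepts it, and delete both.
\EndWhile
\State Assign the leftover goods to the remaining agent, or arbitrarily if there is none.
\State Convert the result into an allocation of the original goods.
\end{algorithmic}
\end{algorithm}

Each good of a spaced bundle is worth at least as much as each of the $k-1$ goods after it. The longest spaced bundle is thus worth at least $v_i(U)/k\ge\MMS_k(v_i,U)$. Since also $S_p\in\mathcal F_{k,p}$, a round can be carried out as long as $t_i\le\MMS_k(v_i,U)$ for the remaining agents.

\begin{theorem}[\citealp{teh2026}]\label{thm:main}
Let every valuation be a lexicographic extension. For all targets $0\le t_i\le\mu_i$ and all choices of recipients, Algorithm~\ref{alg:main} gives each agent $i$ value at least $t_i$. Moreover, in each round, every agent $i$ who stays satisfies
\begin{equation}\label{eq:monotone}
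 \MMS_{k-1}(v_i,U\setminus B)\ge\MMS_k(v_i,U).
\end{equation}
In particular, an exact MMS allocation exists. Computing the shares $\mu_i$ and running the algorithm takes $O(nm\log^2(2+m))$ time and $O(nm)$ space.
\end{theorem}

\section{Preserving MMS by Exchanges}\label{sec:exchange}

We consider one agent at a time. Fix a lexicographic extension $v$ on $U$, an integer $k\ge2$, and a target $0<t\le\MMS_k(v,U)$. Until Section~\ref{sec:complete}, \emph{acceptable} means worth at least $t$ under $v$. A \emph{target partition} divides $U$ into $k$ acceptable parts. Let $q$ be minimal such that $S_q$ is acceptable, and put $S=S_q$. Let $h$ be the largest value in $U$, which is also the largest value in $S$.

We identify goods with their values, so bundles are multisets, and inclusions and differences count multiplicities. We write $X+y$ for $X$ with a copy of $y$ added, and $X-x+y$ for $X$ with one copy of $x$ replaced by $y$.

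A bundle $Y$ \emph{dominates} $X$, written $X\preceq Y$, if for every $x$ it has at least as many goods worth $x$ or more as $X$ has. Equivalently, $|X|\le|Y|$ and the $j$-th largest value in $X$ is at most the $j$-th largest in $Y$ for all $j\le|X|$. For bundles of equal size, $X\lex Y$ means that $X$ has fewer copies of the largest value whose multiplicities in $X$ and $Y$ differ.

\begin{definition}
A bundle $B\subseteq U$ is \emph{safe} if $U\setminus B$ contains $k-1$ disjoint acceptable bundles. It is \emph{admissible} if either
\begin{itemize}[nosep]
\item $B\preceq S_{q-1}$, or
\item $B\preceq S$, $|B|=q$, and no acceptable $C\subseteq U$ of size $q$ satisfies both $C\preceq S$ and $C\lex B$.
\end{itemize}
\end{definition}

We will see that the algorithm selects admissible bundles. The first statement below is therefore the one we need, and the second supports the induction.

\begin{theorem}\label{thm:removal}
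The following two properties hold.
\begin{enumerate}[label=(\roman*),nosep]
\item\label{p:one} Every admissible bundle is safe.
\item\label{p:two} $U\setminus S$ contains $k-1$ disjoint bundles, of which $k-2$ are acceptable and the last, called the \emph{reserve}, is worth at least $\min\{t,h\}$.
\end{enumerate}
\end{theorem}

The proof uses two rules. Call the union of two distinct parts of a target partition a \emph{double part}.

\begin{description}
\item[Domination.] If $B,C\subseteq U$ and $B\preceq C$, then counting goods above each threshold gives $U\setminus C\preceq U\setminus B$. Any disjoint bundles in $U\setminus C$ can thus be replaced by disjoint bundles in $U\setminus B$ that are worth at least as much. In particular, $B$ is safe if $C$ is.
\item[Merging.] If $C$ lies in a double part $W$ and $v(W\setminus C)\ge t$, then $C$ is safe: take $W\setminus C$ and the other $k-2$ parts. Since $v(W)\ge2t$, this applies whenever $C\subseteq W$ and $v(C)\le t$.
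\end{description}

Every part of a target partition is safe. Also, if $S$ is safe, then both properties in Theorem~\ref{thm:removal} hold.

\subsection{Adding a Higher Value Class}

\begin{lemma}\label{lem:higher}
Suppose that the goods worth $h$ form a higher class, and let $U'$ consist of the other goods. If Theorem~\ref{thm:removal} holds for $U'$ at every positive feasible target, then it holds for $U$.
\end{lemma}

\begin{proof}
Call the goods worth $h$ \emph{top goods}, and define the integer $\ell\ge0$ by $\ell h<t\le(\ell+1)h$. If there are more than $k\ell$ top goods, then $S$ consists of $\ell+1$ of them. Some part of a target partition contains that many, so $S$ is safe.

Otherwise $\ell\ge1$. As $v(U')\le h$, every acceptable bundle has at least $\ell$ top goods. Hence there are exactly $k\ell$ top goods, and each part of a target partition has $\ell$ of them. It follows that $t'=t-\ell h\in(0,h]$ is a feasible target for $U'$ with $k$ parts. Moreover, $S$ consists of $\ell$ top goods and the first spaced bundle $S'$ of $U'$ that reaches $t'$.

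For \ref{p:two}, take $k-2$ disjoint bundles worth at least $t'$ in $U'\setminus S'$ and add $\ell$ top goods to each. The last $\ell$ top goods outside $S$ form the reserve.

For \ref{p:one}, let $B$ be admissible. It has $\ell-s$ top goods for some $s\ge0$; let $B'$ consist of its other goods. We claim that $U'\setminus B'$ contains at least $k-1-s$ disjoint bundles worth $t'$ or more.

If $s=0$, then $B'$ is admissible for $U'$ and $t'$, because adding $\ell$ top goods to a competitor of $B'$ would give a competitor of $B$. The claim is then \ref{p:one} for $U'$.

If $s\ge1$, let $D$ be $B$ without its $\ell$ most valuable goods (empty if $|B|\le\ell$). Then $D\preceq S'$, and $B'$ consists of $D$ and at most $s$ further goods. By \ref{p:two} for $U'$ and domination, $U'\setminus D$ contains $k-2$ disjoint bundles worth at least $t'$ and a reserve. Delete the further goods one at a time. If the first lies in one of the $k-2$ bundles, adding the reserve restores that bundle to at least $t'$. Each later deletion spoils at most one bundle. At least $k-2-(s-1)$ bundles survive, as claimed.

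Finally, $U\setminus B$ has $(k-1)\ell+s$ top goods. Using $s$ of them as singletons brings the number of disjoint bundles worth at least $t'$ up to $k-1$. Add $\ell$ top goods to each of these $k-1$ bundles.
\end{proof}

\subsection{The Lower Valuations}

Suppose now that there are no higher goods. Rescale so that all values lie in one of the sets in \eqref{eq:families}, and round $t$ up to an integer, which does not affect acceptability.

Say that a bundle $C$ \emph{fits} a partition if, for each value $x$, some part has at least as many copies of $x$ as $C$ has. The bundle $S$ fits every partition of $U$ into $k$ parts. Indeed, if $S$ has $c\ge1$ copies of $x$, then $U$ has at least $(c-1)k+1$, and some part receives $c$ of them.

\begin{lemma}\label{lem:gather}
Let the values lie in $\{0,1,2,2e\}$ or in $\{0,1,2,3,4\}$. Suppose that $C$ fits a target partition, has no good worth less than two, and satisfies $v(C)\le t+3$. Then $C$ lies in a double part, one of whose two parts has at least as many threes as $C$.
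\end{lemma}

\begin{proof}
If $C$ has at most two distinct values, take one part for each, adding another part if necessary. Otherwise its values are $2,3,4$. Choose a part $P$ containing the twos of $C$, and mark those twos.

Suppose that $P$ has both fewer threes and fewer fours than $C$. Then its threes, fours, and marked twos are together worth at most $v(C)-7\le t-4$. Its unmarked ones and twos are therefore worth at least four, and some of them sum to exactly four. Trade these for a four from another part. This preserves the value of every part and moves no three. Repeat until $P$ contains the threes of $C$ or the fours of $C$.

If no trade was made, the remaining value of $C$ is covered by a single part because $C$ fits. If a trade was made, $P$ ends with the fours, and the threes still lie in a single part.
\end{proof}

\begin{lemma}\label{lem:lower}
Theorem~\ref{thm:removal} holds when there are no higher goods.
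\end{lemma}

\begin{proof}
Let $w$ be the smallest value in $S$. The minimality of $q$ gives $w\ge1$ and
\begin{equation}\label{eq:excess}
 v(S)\le t+w-1.
\end{equation}
Fix a target partition. At least $(q-1)k+1$ goods are worth $w$ or more, so some part $P$ contains at least $q$ of them. If $P$ dominates $S$, then $S$ is safe and we are done. Assume that it does not. Then
\begin{equation}\label{eq:surplus}
 P\text{ has more copies than $S$ of some value }x\text{ with }w\le x<h,
\end{equation}
since otherwise $P$ would have at least as many goods as $S$ above every threshold. In particular $w<h$, so $q\ge2$ and $h\le t-1$. By \eqref{eq:families}, one of the following three cases applies.

\paragraph{Case 1: $w=1$.}
Here $v(S)=t$ by \eqref{eq:excess}. Deal the goods worth more than one cyclically into $k$ piles, in order of rank. The first pile is the most valuable. It consists of the goods of $S$ worth more than one, so it is worth less than $t$. Since $v(U)\ge kt$, there are enough ones to fill every pile to exactly $t$. The first pile then equals $S$, so $S$ is safe.

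\medskip
In each of the other two cases we first find a double part $W\supseteq S$ with $v(W\setminus S)\ge h$. This proves \ref{p:two}, with reserve $W\setminus S$. By merging, it also shows that $S_{q-1}$ is safe. It then remains to consider an admissible bundle $B$ of size $q$.

\paragraph{Case 2: $h=w+1$.}
Let $C_j$ consist of $j$ copies of $h$ and $q-j$ copies of $w$, and write $S=C_\alpha$. The part $P$ has $\gamma<\alpha$ copies of $h$ and at least $q-\gamma$ copies of $w$. Since $S$ fits, another part has at least $\alpha$ copies of $h$. The union $W$ of these two parts contains $C_j$ for all $\gamma\le j\le\alpha$. By \eqref{eq:excess},
\[
 v(W\setminus S)\ge qw+t-(t+w-1)=(q-1)w+1\ge h.
\]

Let $B$ have $\beta\le\alpha$ copies of $h$, so that $B\preceq C_\beta$. If $\beta\le\gamma$, then $P$ dominates $B$. Otherwise $W$ contains both $C_{\beta-1}$ and $C_\beta$. We have $C_{\beta-1}\preceq S$ and $C_{\beta-1}\lex B$, so $C_{\beta-1}$ is not acceptable. Thus $v(C_\beta)=v(C_{\beta-1})+1\le t$. By merging, $C_\beta$ is safe, and hence so is $B$.

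\paragraph{Case 3: $w=2$ and $h\ge4$ is even.}
The only possible values are $0,1,2,h$ and, when $h=4$, also $3$. By \eqref{eq:excess} we have $v(S)\le t+1$. Lemma~\ref{lem:gather} therefore gives a double part $W\supseteq S$, and $v(W\setminus S)\ge t-1\ge h$. If $v(S)=t$, then $S$ is safe by merging. So assume $v(S)=t+1$. We note that
\begin{equation}\label{eq:three}
 \text{if $U\setminus S$ contains a three, then }B\preceq S-4+3.
\end{equation}
Indeed, $S-4+3$ is then an acceptable bundle dominated by $S$. Admissibility forces $B$ to have fewer fours than $S$, which together with $B\preceq S$ gives \eqref{eq:three}.

By \eqref{eq:surplus}, $P$ has more threes or more twos than $S$. If it has more threes, then $S-4+3$ fits the fixed partition and is worth $t$. It is safe by Lemma~\ref{lem:gather} and merging, and \eqref{eq:three} shows that $B$ is safe.

If $P$ has more twos, then $S+2$ fits the fixed partition and is worth $t+3$. Apply Lemma~\ref{lem:gather} to obtain a double part $Q_1\cup Q_2\supseteq S+2$ in which $Q_1$ contains the threes of $S$. Put
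\[
 X=(Q_1\cup Q_2)\setminus S,
\]
so that $X$ contains a two. If $v(X)\ge t$, then $S$ is safe. Otherwise $v(Q_1)=v(Q_2)=t$ and $v(X)=t-1$. Now $X$ must contain a good of odd value. If it did not, the only odd goods in $Q_1\cup Q_2$ would be the threes of $S$, all of which lie in $Q_1$. Then $v(Q_2)=t$ and $v(X)=t-1$ would both be even.

If $X$ contains a three, then $S-4+3\subseteq Q_1\cup Q_2$, and $B$ is safe by merging and \eqref{eq:three}.

Otherwise $X$ contains both a one and a two. The acceptable bundle $S-2+1$ shows that $S$ is not admissible, so $B\ne S$. Let $x$ be the largest value in $S\setminus B$ and $y$ the largest in $B\setminus S$. These two multisets have equal size and no common value, and the first dominates the second. Hence $y<x$ and $B\preceq S-x+y$. Since $y<h$, we have $y\le3$, so some subset of $X$ is worth exactly $y$. The set $U\setminus S$ consists of $X$ and $k-2$ acceptable parts, and it contains a copy of $y$. If that copy is not in $X$, trade it for this subset, which changes no value. Replacing $y$ by $x$ now raises $X$ to at least $t$. Thus $S-x+y$ is safe, and so is $B$.
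\end{proof}

Theorem~\ref{thm:removal} follows from Lemmas~\ref{lem:lower} and~\ref{lem:higher} by induction on the number of higher classes.

\subsection{Completing the Proof of Theorem~\ref{thm:main}}\label{sec:complete}

It remains to translate the algorithm's comparison of ranks into a comparison of values.

\begin{lemma}\label{lem:admissible}
Let $B$ be selected in a round with $k$ agents and goods $U$. If agent $i$ is present in this round and $t_i\le t\le\MMS_k(v_i,U)$, then $B$ is admissible for $v_i$ and $t$.
\end{lemma}

\begin{proof}
Every bundle worth $t$ or more to agent $i$ is acceptable to the algorithm. Hence the selected size $p$ is at most $q$. The rank bounds give $B\preceq S_p$, which settles the case $p<q$.

Let $p=q$, and suppose that some $C\subseteq U$ of size $q$ satisfies $v_i(C)\ge t$, $C\preceq S$, and $C\lex B$. Realize $C$ by taking the last goods of each value in $U$, and list both bundles in order of rank.

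First, $C\in\mathcal F_{k,q}$. Consider its $j$-th good, and let its last good of the same value be the $J$-th. The latter is the last good of its value in $U$ and is worth at most $u_{(J-1)k+1}$, so its rank is at least $(J-1)k+1$. The $j$-th good therefore has rank at least $(J-1)k+1-(J-j)\ge(j-1)k+1$.

Second, $C$ has the larger rank vector. Let $x$ be the largest value whose multiplicities in $B$ and $C$ differ. For each value $y\ge x$, the copies of $y$ start at the same position in both lists. The bundle $C$ has no more of them than $B$ and uses the last ones available. So at each position where $C$ has a good worth at least $x$, its rank is at least that of $B$. At the next position, $B$ has a good worth $x$ and $C$ has a less valuable good, of strictly larger rank.

These two facts contradict the choice of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We maintain the invariant $0<t_i\le\MMS_k(v_i,U)$ for all remaining agents. It holds before the first round, since reducing the number of parts cannot lower a maximin share. Given the invariant, a round can be carried out. For an agent $i$ who stays, apply Lemma~\ref{lem:admissible} and Theorem~\ref{thm:removal}\ref{p:one} with $t=\MMS_k(v_i,U)$. This gives \eqref{eq:monotone} and restores the invariant, whoever receives $B$. Each recipient accepts her bundle, and for the last agent the invariant reads $v_i(U)\ge t_i$. Converting back to the original goods loses no value. The complexity bounds are proved in the next section.
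\end{proof}

\section{Efficient Implementation}\label{sec:runtime}

Put $L=\log(2+m)$. Sorting all valuations takes $O(nmL)$ time. The final picking sequence takes $O(nm)$ time if each agent keeps a pointer into her sorted list.

\paragraph{Running the rounds.}
Suppose that, for a given valuation, we can delete a good or evaluate a prefix $\{u_1,\dots,u_r\}$ in time $T$. We show that a round selecting $p$ goods costs $O(pTL)$ per valuation.

Scan the spaced goods to find $p$, recording the values of $S_1,\dots,S_p$. Then fix the ranks $r_1,\dots,r_p$ of $B$ in turn, keeping track of the value of the goods already fixed. With $r_0=0$, a trial value $r$ for $r_j$ ranges from $\max\{r_{j-1}+1,(j-1)k+1\}$ to $|U|-p+j$. The best completion for every agent has ranks
\[
 \max\{r+b-j,\ (b-1)k+1\}\qquad(b=j,\dots,p).
\]
The first term attains the maximum exactly when $(b-j)(k-1)\le r-(j-1)k-1$. The completion is thus an interval followed by a final segment of $S_p$, and its value is obtained in time $O(T)$. This value is nonincreasing in $r$. Binary search therefore finds the largest $r$ with an acceptable completion in $O(L)$ trials, and this is $r_j$.

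For each agent, use a balanced binary tree over the goods whose nodes store the number and total value of the unallocated goods below them. This gives $T=O(L)$ with $O(m)$ space. The sizes $p$ sum to at most $m$, so all rounds together take $O(nmL^2)$ time and $O(nm)$ space.

\paragraph{Computing the shares.}
Higher classes are removed with the following identity from \citet{teh2026}.

\begin{lemma}\label{lem:recursion}
Let $U$ consist of $k\ell+r$ goods worth $h$, where $0\le r<k$, and a set $U'$ with $v(U')\le h$. Then $\MMS_k(v,U)=\ell h+\MMS_{k-r}(v,U')$.
\end{lemma}

\begin{proof}
Deal the goods worth $h$ evenly, and let the $k-r$ parts with only $\ell$ of them share $U'$ optimally. The other parts are worth $(\ell+1)h\ge\ell h+v(U')$. This proves the lower bound. Conversely, if $\MMS_k(v,U)>\ell h$, then every part of an optimal partition has at least $\ell$ of these goods, so at most $r$ parts have more. The other parts contain $k-r$ disjoint subsets of $U'$, each worth at least $\MMS_k(v,U)-\ell h$.
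\end{proof}

For each agent, start with $k=n$. Apply the lemma as long as the largest remaining value is positive and at least the total value of the less valuable goods. This takes $O(m)$ time and leaves only lower goods, with some updated number $k\ge1$ of parts. If no positive value is left, the remaining share is zero.

Otherwise, divide the remaining values by the smallest gap between two distinct numbers among them and zero. They become integers in $\{0,1,2,h-1,h\}$, where $h$ is the new largest value. Indeed, every subset of a set in \eqref{eq:families} has this form. Its smallest gap is one unless its positive values are a single number or $\{2,2e\}$, and these become $\{1\}$ and $\{1,e\}$.

To test whether a target $t>0$ is feasible, run the algorithm with $k$ copies of this valuation and common target $t$. By Section~\ref{sec:complete}, all copies reach $t$ if it is feasible. If it is not, then some round finds no acceptable spaced bundle or the last copy falls short. There is only one valuation to evaluate, and storing its at most five multiplicities gives $T=O(1)$. A test therefore takes $O(mL)$ time.

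Every bundle value, and hence the share, has the form $\lambda^*(h-1)+\rho^*$ with integers $0\le\lambda^*\le m$ and $0\le\rho^*\le2m$. Use binary search to find the largest integer $\lambda\in[0,m]$ for which $\lambda(h-1)$ is feasible. Since $\lambda\ge\lambda^*$, the share exceeds $\lambda(h-1)$ by an integer in $[0,2m]$, which a second binary search finds. These $O(L)$ tests take $O(mL^2)$ time and $O(m)$ space per agent, regardless of the size of the values. This completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}

The proof suggests why the three families in \eqref{eq:families} belong together. Consider a set of positive integers in which every pair $w<h$ falls under one of the cases of Lemma~\ref{lem:lower}: $w=1$, or $h=w+1$, or $w=2$ and $h$ is even. Its members above two are pairwise consecutive, so there are at most two of them. If the set contains two, each of them is also even or equal to three. Such sets are therefore exactly the sets of positive values contained in one of the three families.

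The parity condition in Case~3 cannot be dropped for this algorithm. Two identical agents with values $5,5,2,2,2,2,2$ have MMS $10$, but the algorithm selects $5,2,2,2$ and leaves only $9$. The instance does have an exact MMS allocation. It is natural to ask whether a different selection rule, analyzed by similar exchanges, handles all lower values in $\{0,1,2,d,d+1\}$.

\end{document}
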